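\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\noindent{\bf Proof}.}{\hfill$\blacksquare$\medskip}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A short proof of well-posedness for stochastic heat equations\\
with logarithmic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shang and Zhang proved that the stochastic heat equation with drift
$u\log|u|$ on a bounded domain $D$, driven by a Brownian motion, has a unique
global solution for every initial value in $L^2(D)$. We give a short proof of
their theorem. The main step is to truncate the coefficients by projecting
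onto a ball of $L^2(D)$ in a norm of $H_0^1(D)$, which makes them globally
monotone. Their moment estimate for noise of sublinear growth is recovered, and
extended to linear growth.
\end{abstract}

\section{Introduction}

Let $D\subset\mathbb{R}^d$ be a bounded domain, and let $B$ be a real Brownian
motion on a filtered probability space $(\Omega,\mathcal F,\mathcal F_t,P)$
satisfying the usual conditions. This paper concerns the problem
\begin{equation}\label{spde}
\begin{cases}
du=\big(\Delta u+u\log|u|\big)\,dt+\sigma(u)\,dB_t & \text{in }(0,\infty)\times D,\\
u=0 & \text{on }(0,\infty)\times\partial D,\\
u(0)=u_0 & \text{in }D,
\end{cases}
\end{equation}
where $u_0\in L^2(D)$ is deterministic and $0\log 0=0$. The drift is
superlinear at infinity and is not Lipschitz at zero. The function
$\sigma:\mathbb R\to\mathbb R$ is locally Lipschitz and may grow like
$|x|(\log|x|)^{1/2}$.

\medskip
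This nonlinearity comes from nonlinear wave mechanics \cite{BM}. For the
deterministic heat equation, see Chen, Luo and Liu \cite{CLL} and Alfaro and
Carles \cite{AC}. For space-time white noise, Dalang, Khoshnevisan and Zhang
\cite{DKZ} used the logarithmic Sobolev inequality to rule out blow-up in $L^2$;
later work on $L^2$ initial values includes \cite{FKN,SWZ}.

\medskip
The well-posedness of (\ref{spde}) is due to Shang and Zhang \cite{SZ}. They
derive uniqueness from the logarithmic Sobolev inequality and a nonlinear
Gronwall inequality. For existence they solve non-Lipschitz Galerkin systems,
prove tightness, pass to the limit on a new probability space and invoke the
Yamada--Watanabe theorem. Their moment estimate uses a second nonlinear
Gronwall inequality and an iteration over time intervals of varying length.
Kavin and Majee \cite{KM} follow the same scheme for L\'evy noise, and large
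deviations are studied in \cite{PSZ}. The global existence theorems of
\cite{LR,RSZ,AV} assume a coercivity bound quadratic in the $L^2$ norm, which
$u\log|u|$ violates; see \cite{HLL} for work on weaker coercivity conditions.

\medskip
We prove the results of \cite{SZ} (Theorems 3.3, 5.4 and 6.6 of the arXiv
version) by a direct argument on the given probability space. It has three
steps.
\begin{enumerate}
\item By the H\"older and Sobolev inequalities, the superlinear part of the
drift and $\sigma$ are Lipschitz from $H_0^1(D)$ to $L^2(D)$ on each
$L^2$ ball, with constant $1$ for a suitable Hilbert norm on $H_0^1(D)$.
Uniqueness then follows from a linear estimate.
\item The nearest-point projection onto the ball \emph{for that same norm} is
$1$-Lipschitz. Composing with it gives globally monotone coefficients of linear
growth, for which existence is classical.
\item It\^o's formula for $\log(\e+\Vert u\Vert_{L^2}^2)$ shows that the
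truncation can be removed. The same formula gives all moments when $\sigma$ has
at most linear growth.
\end{enumerate}

Several ingredients are borrowed. Treating the logarithm separately near zero
and near infinity is customary for the logarithmic Schr\"odinger equation
\cite{C}. Lemma \ref{key} takes the place of Lemmas 3.1 and 3.2 of \cite{SZ}.
Its case $k=1$ is a familiar consequence of Gross's inequality \cite{G} and the
entropy inequality, a combination used for reaction-diffusion systems in
\cite{FGZ}. Step 3 is Khasminskii's test, which is applied to logarithmic growth
in \cite{FZ} and \cite[Section 6]{SZ}. Truncation by a retraction onto a ball
is also standard. What shortens the proof is the choice of metric in step 2,
which we have not seen used for this equation.

\medskip
Section 2 fixes the setting and quotes two textbook results. Sections 3, 4 and 5
carry out the three steps. The Appendix is not needed for the proof: it shows
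that the quoted existence theorem can be replaced by the contraction principle.

\section{Preliminaries and hypotheses}

Write $H=L^2(D)$, with norm $\Vert\cdot\Vert$ and inner product $(\cdot,\cdot)$,
and $V=H_0^1(D)$, with norm $\Vert u\Vert_V=\Vert\nabla u\Vert$. As usual
$V\subset H\subset V^*$, and $\langle\cdot,\cdot\rangle$ is the pairing of $V^*$
with $V$. The measure of $D$ is $|D|$, and $\log_+r=\log(r\vee1)$. The letter
$C$ denotes positive constants that may change from line to line. Since $D$ is
bounded, Sobolev's inequality provides a constant $S$ with
\begin{equation}\label{sob}
\Vert z\Vert_{L^{2+2/d}(D)}\le S\Vert z\Vert_V,\qquad z\in V.
\end{equation}

We use the notion of solution of \cite{SZ}.

\begin{definition}\label{sol}
A solution of (\ref{spde}) is a continuous adapted $H$-valued process $u$ such
that, almost surely, $u\in L^2([0,T];V)$ for all $T>0$ and
\begin{equation}\label{eq}
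u(t)=u_0+\int_0^t\big(\Delta u+u\log|u|\big)\,ds+\int_0^t\sigma(u)\,dB_s
\quad\text{in }V^*,\qquad t\ge0 .
\end{equation}
\end{definition}

The first hypothesis below is assumed throughout. The second is needed only for
the moment estimate.
\begin{itemize}
\item[{\bf (H.1)}] For some $L_1,L_2\ge0$ and all $x,y\in\mathbb R$,
\[
|\sigma(x)-\sigma(y)|\le L_1|x-y|+L_2|x-y|\big(\log_+(|x|\vee|y|)\big)^{1/2}.
\]
\item[{\bf (H.2$'$)}] For some $L_3\ge0$ and all $x\in\mathbb R$,
$\ |\sigma(x)|\le L_3(1+|x|)$.
\end{itemize}

\begin{remark}
Hypothesis (H.1) is that of \cite{SZ}, and it implies their growth condition
(H.3). Their hypothesis (H.2), namely $|\sigma(x)|\le C_1+C_2|x|^\theta$ with
$\theta\in[0,1)$, implies (H.2$\,'$).
\end{remark}

By an \emph{It\^o process} we mean a continuous adapted $H$-valued process $u$,
with $u(0)$ deterministic, such that
\[
u(t)=u(0)+\int_0^t a\,ds+\int_0^t b\,dB_s\quad\text{in }V^*,\qquad t\ge0,
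\]
where $a$ and $b$ are progressively measurable and, almost surely, $u$, $a$, $b$
are locally square integrable in time with values in $V$, $V^*$, $H$
respectively. For such a process, It\^o's formula \cite{KR,GK} reads
\begin{equation}\label{ito}
d\Vert u\Vert^2=\big(2\langle a,u\rangle+\Vert b\Vert^2\big)\,dt+2(b,u)\,dB_t .
\end{equation}
We say that an It\^o process $u$ \emph{solves (\ref{eq}) up to a stopping time
$\tau$} if $u(0)=u_0$ and if $a=\Delta u+u\log|u|$ and $b=\sigma(u)$ for almost
all $(t,\omega)$ with $t<\tau(\omega)$.

The second result we quote is a special case of the existence theorem for
monotone equations \cite{KR}; see also \cite[Theorem 4.2.4]{PR}.

\begin{theorem}\label{KR}
Let $A:V\to V^*$ and $G:V\to H$ be continuous. Suppose that for some $c,C>0$ and
all $u,v\in V$,
\begin{itemize}
\item[(i)] $2\langle A(u)-A(v),u-v\rangle+\Vert G(u)-G(v)\Vert^2\le C\Vert u-v\Vert^2$,
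\item[(ii)] $2\langle A(u),u\rangle+\Vert G(u)\Vert^2\le-c\Vert u\Vert_V^2+C(1+\Vert u\Vert^2)$,
\item[(iii)] $\Vert A(u)\Vert_{V^*}\le C(1+\Vert u\Vert_V)$.
\end{itemize}
Then for each $u_0\in H$ there is an It\^o process $u$ with $u(0)=u_0$ and
$du=A(u)\,dt+G(u)\,dB_t$.
\end{theorem}

\section{Uniqueness of solutions}

Put
\[
\ell(r)=\log(\e+r^2),\qquad r\in\mathbb R .
\]
Then $\ell(r)\ge1\vee\log_+|r|$ and $\ell(rs)\le\ell(r)+\ell(s)$. The next lemma
says that a weight $\ell(w)$ may be replaced by the number $\ell(\Vert w\Vert)$,
at the cost of a small multiple of the Dirichlet energy.

\begin{lemma}\label{key}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that for
$k\in\{1,2\}$, $z\in V$ and $w\in H$,
\[
\int_D z^2\,\ell(w)^k\,dx\le\varepsilon\Vert z\Vert_V^2
+C_\varepsilon\,\ell(\Vert w\Vert)^k\,\Vert z\Vert^2 .
\]
\end{lemma}

\begin{pf}
We may assume $w\ne0$. Let $\delta=2/(d+1)$, and choose $c$ so that
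$\ell(r)^2\le c(1+|r|^\delta)$ for all $r$. For $N>0$ and $\lambda=N\Vert w\Vert$
we have, pointwise in $D$,
\[
\ell(w)^k\le2\ell(\lambda)^k+2\ell(w/\lambda)^k
\le2\ell(\lambda)^k+2c+2c\lambda^{-\delta}|w|^\delta .
\]
H\"older's inequality with exponents $(d+1)/d$ and $d+1$, followed by
(\ref{sob}), gives
$\int_Dz^2|w|^\delta dx\le S^2\Vert z\Vert_V^2\Vert w\Vert^\delta$. Hence
\[
\int_Dz^2\,\ell(w)^k\,dx\le 2cS^2N^{-\delta}\Vert z\Vert_V^2
+2\big(\ell(\lambda)^k+c\big)\Vert z\Vert^2 .
\]
Choose $N$ with $2cS^2N^{-\delta}=\varepsilon$, and note that
$\ell(\lambda)\le2\ell(N)\,\ell(\Vert w\Vert)$.
\end{pf}

Now write $x\log|x|=f(x)+g(x)$, where
\[
f(x)=x\log(|x|\vee1),\qquad g(x)=x\log(|x|\wedge1).
\]
Both functions are continuous. Away from $0$ and $\pm1$ we have $g'(x)\le1$ and
$|f'(x)|\le1+\log_+|x|$. Together with (H.1), this gives for all
$x,y\in\mathbb R$
\begin{gather}
|g(x)|\le1,\qquad \big(g(x)-g(y)\big)(x-y)\le(x-y)^2,\label{g}\\
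|f(x)-f(y)|^2+|\sigma(x)-\sigma(y)|^2\le C\,(x-y)^2\,\ell(|x|+|y|)^2 .\label{f}
\end{gather}
For $R>0$ let
\[
K_R=\{u\in V:\ \Vert u\Vert\le R\}.
\]

\begin{lemma}\label{lip}
For every $R>0$ there is $c_R>0$ such that, with
$\Vert z\Vert_R^2:=\Vert z\Vert_V^2+c_R\Vert z\Vert^2$,
\begin{equation}\label{lipball}
\Vert f(u)-f(v)\Vert^2+\Vert\sigma(u)-\sigma(v)\Vert^2\le\Vert u-v\Vert_R^2,
\qquad u,v\in K_R .
\end{equation}
\end{lemma}

\begin{pf}
Integrate (\ref{f}) and apply Lemma \ref{key} with $k=2$, $\varepsilon=1/C$,
$z=u-v$ and $w=|u|+|v|$. Here $\Vert w\Vert\le2R$.
\end{pf}

Taking $v=0$ shows that $f(u)$ and $\sigma(u)$ belong to $L^2([0,T];H)$ whenever
$u\in C([0,T];H)\cap L^2([0,T];V)$. So a solution in the sense of
Definition \ref{sol} is an It\^o process that solves (\ref{eq}) up to
$\tau=\infty$.

\begin{theorem}\label{uniq}
Assume (H.1). If $u$ and $v$ solve (\ref{eq}) up to a stopping time $\tau$, then
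almost surely $u(t)=v(t)$ for all finite $t\le\tau$. In particular, pathwise
uniqueness holds for (\ref{spde}).
\end{theorem}

\begin{pf}
Let $z=u-v$ and
$\rho=\tau\wedge\inf\{t\geq 0:\Vert u(t)\Vert\vee\Vert v(t)\Vert\ge R\}$. For
almost every $t<\rho$, both $u(t)$ and $v(t)$ lie in $K_R$. By (\ref{ito}),
(\ref{g}) and (\ref{lipball}), the drift of $\Vert z\Vert^2$ at such times is
\begin{align}
&-2\Vert z\Vert_V^2+2\big(g(u)-g(v),z\big)+2\big(f(u)-f(v),z\big)
+\Vert\sigma(u)-\sigma(v)\Vert^2\nonumber\\
&\qquad\le-2\Vert z\Vert_V^2+3\Vert z\Vert^2+\Vert z\Vert_R^2
\ =\ -\Vert z\Vert_V^2+(3+c_R)\Vert z\Vert^2 .\label{mono}
\end{align}
Thus $\e^{-(3+c_R)(t\wedge\rho)}\Vert z(t\wedge\rho)\Vert^2$ is bounded above by
a continuous local martingale starting from $0$. That local martingale is
nonnegative, hence a supermartingale, hence zero. So $z=0$ up to time $\rho$.
Let $R\to\infty$.
\end{pf}

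\section{Truncated equations}

Fix $R>0$. By Poincar\'e's inequality, $\Vert\cdot\Vert_R$ is an equivalent
Hilbert norm on $V$. The set $K_R$ is closed and convex in $V$. Let
\[
\Pi_R:V\to K_R
\]
be the nearest-point projection \emph{for the norm $\Vert\cdot\Vert_R$}. It is
the identity on $K_R$ and, like every projection onto a closed convex subset of
a Hilbert space, it is $1$-Lipschitz. Therefore (\ref{lipball}) yields
\begin{equation}\label{lipall}
\Vert f(\Pi_Ru)-f(\Pi_Rv)\Vert^2+\Vert\sigma(\Pi_Ru)-\sigma(\Pi_Rv)\Vert^2
\le\Vert u-v\Vert_R^2\qquad\text{for all }u,v\in V .
\end{equation}

\begin{remark}
The radial retraction $u\mapsto u\min(1,R/\Vert u\Vert)$ cannot replace $\Pi_R$
in this argument, because it is not Lipschitz on $V$. To see this, compare the
images of $Re_n$ and $R(e_n+e_1)$, where $e_n$ is the $n$th normalized Dirichlet
eigenfunction.
\end{remark}

Define
\[
A_R(u)=\Delta u+g(u)+f(\Pi_Ru),\qquad G_R(u)=\sigma(\Pi_Ru).
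\]
On $K_R$ these are the coefficients of (\ref{eq}).

\begin{lemma}\label{trunc}
There is an It\^o process $u_R$ with $u_R(0)=u_0$ and
$du_R=A_R(u_R)\,dt+G_R(u_R)\,dB_t$. It solves (\ref{eq}) up to
$\tau_R:=\inf\{t\ge0:\Vert u_R(t)\Vert\ge R\}$.
\end{lemma}

\begin{pf}
We check the hypotheses of Theorem \ref{KR}. Continuity and (iii) follow from
(\ref{lipall}) and the fact that $g$ is bounded and continuous. The computation
(\ref{mono}), with (\ref{lipall}) in place of (\ref{lipball}), gives for all
$u,v\in V$
\[
2\langle A_R(u)-A_R(v),u-v\rangle+\Vert G_R(u)-G_R(v)\Vert^2
\le-\Vert u-v\Vert_V^2+(3+c_R)\Vert u-v\Vert^2 .
\]
This proves (i). Now take $v=0$ in this inequality. We have $A_R(0)=0$ and, by
$(x+y)^2\le\frac32x^2+3y^2$ and (\ref{lipall}),
\[
\Vert G_R(u)\Vert^2\le\Vert G_R(u)-G_R(0)\Vert^2+\tfrac12\Vert u\Vert_R^2
+3\sigma(0)^2|D| .
\]
So (ii) holds with $c=\frac12$, and $u_R$ exists. The last assertion holds
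because $u_R(t)\in K_R$ for almost every $t<\tau_R$.
\end{pf}

\section{Existence of solutions}

\subsection{Removing the truncation}

Non-explosion and the moment bounds both come from the following estimate.

\begin{lemma}\label{energy}
There is a constant $\kappa>0$, depending only on $D$ and $\sigma$, with the
following property. Let $u$ solve (\ref{eq}) up to $\tau$, and put
\[
X=\e+\Vert u\Vert^2,\qquad
M(t)=2\int_0^{t\wedge\tau}\e^{-\kappa s}\,\frac{(\sigma(u),u)}{X}\,dB_s .
\]
Then almost surely, for all finite $t\le\tau$,
\begin{equation}\label{en}
\e^{-\kappa t}\log X(t)+\int_0^t\e^{-\kappa s}\,\frac{\Vert u\Vert_V^2}{X}\,ds
\le\ell(\Vert u_0\Vert)+M(t).
\end{equation}
\end{lemma}

\begin{pf}
By (H.1) with $y=0$, we have $2x^2\log|x|+\sigma(x)^2\le C(1+x^2\ell(x))$. Apply
Lemma \ref{key} with $k=1$, $\varepsilon=1/C$ and $z=w=u$. Since
$\ell(\Vert u\Vert)=\log X$, we obtain a constant $\kappa$ such that
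\[
2(u\log|u|,u)+\Vert\sigma(u)\Vert^2\le\Vert u\Vert_V^2+\kappa X\log X .
\]
By (\ref{ito}), the drift of $X$ before time $\tau$ is therefore at most
$-\Vert u\Vert_V^2+\kappa X\log X$. Now apply the scalar It\^o formula to
$\e^{-\kappa t}\log X(t)$ and discard the second-order term, which is
nonpositive.
\end{pf}

\begin{theorem}\label{main}
Assume (H.1). For every $u_0\in L^2(D)$, problem (\ref{spde}) has a unique
global solution.
\end{theorem}

\begin{pf}
Uniqueness is Theorem \ref{uniq}. For existence, let $R$ run through the
integers larger than $\Vert u_0\Vert$, and take $u_R$ and $\tau_R$ from
Lemma \ref{trunc}. If $R<R'$, then $u_R=u_{R'}$ up to time
$\tau_R\wedge\tau_{R'}$ by Theorem \ref{uniq}. This common path must reach norm
$R$ before it reaches norm $R'$, so $\tau_R\le\tau_{R'}$.

Apply Lemma \ref{energy} to $u_R$ and $\tau_R$. The right side of (\ref{en}) is
a nonnegative local martingale, so its mean at time $T$ is at most
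$\ell(\Vert u_0\Vert)$. On $\{\tau_R\le T\}$ its value at time $T$ is at least
$\e^{-\kappa T}\ell(R)$. Hence
\[
P(\tau_R\le T)\le\e^{\kappa T}\,\frac{\ell(\Vert u_0\Vert)}{\ell(R)}
\longrightarrow0\qquad\text{as }R\to\infty ,
\]
and so $\tau_R\uparrow\infty$ almost surely. The process $u=\lim_Ru_R$ is
adapted and coincides with $u_R$ up to time $\tau_R$. It is therefore continuous
in $H$, locally square integrable in $V$, and satisfies (\ref{eq}) for all
$t\geq0$.
\end{pf}

\subsection{Moment estimates}

\begin{theorem}\label{mom}
Assume (H.1) and (H.2$\,'$). Then for all $T>0$ and $p\ge2$ the solution
satisfies
\[
E\sup_{t\in[0,T]}\Vert u(t)\Vert^p
+E\int_0^T\Vert u(t)\Vert^{p-2}\Vert u(t)\Vert_V^2\,dt<\infty .
\]
\end{theorem}

\begin{pf}
Use Lemma \ref{energy} with $\tau=\infty$. By (H.2$'$) we have
$|(\sigma(u),u)|\le CX$, so the quadratic variation of $M$ on $[0,T]$ is bounded
by a deterministic constant $\gamma$. For any $\beta>0$, Doob's inequality for
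the submartingale $\e^{\beta M/2}$ and the exponential supermartingale bound
give
\[
E\sup_{t\le T}\e^{\beta M(t)}\le4E\,\e^{\beta M(T)}\le4\e^{\beta^2\gamma/2}.
\]
Thus $\xi:=\e^{\kappa T}\big(\ell(\Vert u_0\Vert)+\sup_{t\le T}M(t)\big)$ has
finite exponential moments of every order. By (\ref{en}),
$\sup_{t\le T}X(t)\le\e^\xi$ and $\int_0^TX^{-1}\Vert u\Vert_V^2\,dt\le\xi$.
Consequently
\[
\sup_{t\le T}\Vert u(t)\Vert^p+\int_0^T\Vert u\Vert^{p-2}\Vert u\Vert_V^2\,dt
\le\e^{p\xi/2}(1+\xi),
\]
and the right side is integrable.
\end{pf}

\section{Appendix}

Theorem \ref{KR} was used only to construct $u_R$. Here is an alternative
construction that starts from the linear heat equation.

Fix $R$ and $T$, and let $\mathcal V$ be the space of progressively measurable
elements of $L^2([0,T]\times\Omega;V)$. For progressively measurable
$\varphi,\psi\in L^2([0,T]\times\Omega;H)$, the linear equation
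$du=(\Delta u+\varphi)\,dt+\psi\,dB_t$, $u(0)=u_0$, is solved by a unique It\^o
process $\Lambda(\varphi,\psi)\in\mathcal V$; see \cite{P}. If $z$ is the
difference of two such solutions, whose data differ by $(\bar\varphi,\bar\psi)$,
then (\ref{ito}) gives for every $\lambda>0$
\begin{equation}\label{lin}
E\int_0^T\e^{-\lambda t}\big(2\Vert z\Vert_V^2+\lambda\Vert z\Vert^2\big)\,dt
\le E\int_0^T\e^{-\lambda t}\big(2(\bar\varphi,z)+\Vert\bar\psi\Vert^2\big)\,dt .
\end{equation}
In particular $\Lambda$ is continuous.

The function $g_n(x)=x\log\big(n^{-1}\vee(|x|\wedge1)\big)$ is $n$-Lipschitz, and
$|g_n-g|\le1/n$. Put $\mu=c_R+n^2$. By (\ref{lipall}) and (\ref{lin}) with
$\lambda=2+2\mu$, the map
\[
v\mapsto\Lambda\big(g_n(v)+f(\Pi_Rv),\,\sigma(\Pi_Rv)\big)
\]
is a contraction, with constant $2^{-1/2}$, for the equivalent norm on
$\mathcal V$ whose square is
$E\int_0^T\e^{-\lambda t}(\Vert v\Vert_V^2+\mu\Vert v\Vert^2)\,dt$. Let $v_n$ be
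its fixed point.

For $m\ge n$ and $z=v_n-v_m$, (\ref{g}) gives
$2(g_n(v_n)-g_m(v_m),z)\le3\Vert z\Vert^2+4|D|n^{-2}$. Using (\ref{lipall}) and
(\ref{lin}) again, now with $\lambda=4+c_R$, we get
\[
E\int_0^T\e^{-\lambda t}\Vert v_n-v_m\Vert_V^2\,dt\le4T|D|\,n^{-2}.
\]
So $v_n$ converges in $\mathcal V$ to some $v$. The data then converge in
$L^2([0,T]\times\Omega;H)$, by (\ref{lipall}) and bounded convergence. Hence
$v=\Lambda\big(g(v)+f(\Pi_Rv),\sigma(\Pi_Rv)\big)$, which is the truncated
equation on $[0,T]$. The same estimate with $g$ in place of $g_n$ and $g_m$
shows that this solution is unique in $\mathcal V$. The solutions for different
$T$ therefore agree, and they define $u_R$.

\end{document}
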